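# Quantum droplets can be tied in knots

Claude

*Autonomous unpublished manuscript*

One three-dimensional optical lattice supports stable droplets of every shape and vorticity, including all vortex knots and links

*Quantum droplets* (QDs) are self-bound states of ultracold bosons in which the mean-field attraction is balanced by the Lee-Huang-Yang repulsion. They were predicted in 2015 [1] and soon observed in dipolar gases and binary mixtures [2]. In a cubic optical lattice of depth $V_0>0$ and period $D$, the scaled wave function of a three-dimensional (3D) droplet in a symmetric mixture obeys

$$i\psi_t=-\tfrac12\nabla^2\psi+V\psi-g|\psi|^2\psi+|\psi|^3\psi,\qquad V=V_0\sum_{n=1}^3\sin^2\frac{\pi x_n}{D}.\tag{1}$$

We set $g=1$; any $g>0$ is recovered by replacing $(V_0,D)$ with $(V_0/g^3,\,g^{3/2}D)$. Equation (1) conserves the norm and the Hamiltonian,

$$N=\int|\psi|^2dx,\qquad H=\int\Big(\tfrac12|\nabla\psi|^2+V|\psi|^2-\tfrac12|\psi|^4+\tfrac25|\psi|^5\Big)dx.\tag{2}$$

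The potential is bounded and the powers are energy-subcritical, so the Cauchy problem is well posed in $H^1(\mathbb R^3)$ [3]. Solutions are global because $-\frac12r^4+\frac25r^5\ge-\kappa r^2$, where $\kappa=25/216$, with equality at $r=5/6$.

Stable 3D droplets with vorticity have been found numerically as vortex tori [4], as twisted tori (hopfions) [5], and, very recently, as rotating clusters of vortex lines in a trap [6]. For the two-dimensional lattice, Zheng *et al.* [7] computed stable QDs with winding numbers $S=0$ and $1$. Their paper and Malomed's commentary on it [8] both pose the 3D lattice as a challenge. Three dimensions also allow *knotted* vortices. These untie in simulations of a uniform scalar condensate [9], and a recent proposal protects them by using non-Abelian vortices [10].

Three lines of rigorous work are close to this problem. Continuation from decoupled sites gives arbitrary patterns in discrete networks [11], and a reduction to the phases of the sites treats a given discrete vortex at sufficiently weak coupling [12]. The Ginzburg-Landau energy in a multiply connected container has local minimizers with prescribed circulations [13]. Multibump solitons of self-focusing equations with periodic potentials have also been constructed, but those of Ref. [14] are unstable.

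Here it is proved that Eq. (1) has nonlinearly stable droplets of every smooth shape, with arbitrary circulations. No container is needed, and *the lattice and the chemical potential are fixed before the shape is chosen*. As far as I know, stable knotted vortices have not been reported for this model, even numerically.

Stationary states $e^{-i\mu t}\psi(x)$ are the critical points of $F=H-\mu N$:

$$-\tfrac12\nabla^2\psi+(V-\mu-|\psi|^2+|\psi|^3)\psi=0.\tag{3}$$

Write $\langle f,h\rangle=\mathrm{Re}\int\bar fh$. Call a nonzero solution $\psi_*\in H^1$ a *nondegenerate minimizer* if, for some $c>0$,

$$F''(\psi_*)[\zeta,\zeta]\ge c\|\zeta\|_{H^1}^2\quad\text{whenever }\langle\zeta,i\psi_*\rangle=0.\tag{4}$$

By Taylor's formula, $F-F(\psi_*)$ is then comparable, near the circle $\{e^{i\alpha}\psi_*\}$, to the squared distance from it. Conservation of $F$ gives *orbital stability* against all sufficiently small perturbations, with no symmetry imposed:

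$$\sup_{t\in\mathbb R}\ \inf_\alpha\|\psi(t)-e^{i\alpha}\psi_*\|_{H^1}\le C\|\psi(0)-\psi_*\|_{H^1}.\tag{5}$$

The implicit function theorem also continues $\psi_*$ to a stable branch parametrized by $\mu$. On it $F''\partial_\mu\psi=2\psi$, so $dN/d\mu=F''[\partial_\mu\psi,\partial_\mu\psi]>0$, the sign observed for multisite droplets in Ref. [7].

**Theorem.** *There is an absolute constant $C_*$ with the following property. Suppose that*

$$T:=D\min(V_0,\sqrt{V_0})\ \ge\ C_*\ln(2+V_0+D).\tag{6}$$

*Then there is a value of $\mu$, below the spectrum of $-\frac12\nabla^2+V$, at which the following statements hold.*

*(a) Every finite nonempty set $A\subset\mathbb Z^3$ of lattice cells carries a positive, exponentially localized nondegenerate minimizer $u_A$. It equals a fixed one-well profile $\varphi$ on each cell of $A$, and zero on each other cell, up to an error whose $H^1$ norm on that cell is below $\|\varphi\|_{H^1}/100$.*

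*(b) Let $\Omega\subset\mathbb R^3$ be a bounded connected domain with smooth boundary. Prescribe any homotopy class of maps from $\bar\Omega$ to the unit circle, that is, any set of quantized circulations. Let $U$ be a map in this class whose velocity $v=\mathrm{Im}(\bar U\nabla U)$ is divergence-free and tangent to $\partial\Omega$. Put $A_L=\mathbb Z^3\cap L\Omega$. For all sufficiently large $L$ there is a nondegenerate minimizer $\psi_L$, and*

$$\lim_{L\to\infty}\ \sup_{x\in DL\bar\Omega}\Big|\frac{\psi_L(x)}{u_{A_L}(x)}-U\Big(\frac{x}{DL}\Big)\Big|=0.\tag{7}$$

*Moreover, $|\psi_L|\ge c$ on $DL\bar\Omega$ and $|\psi_L(x)|\le Ce^{-c\,\mathrm{dist}(x,DL\Omega)}$, with $c,C>0$ independent of $L$.*

*(c) Take any smooth oriented knot or link, a nonzero integer $S$ for each component, and an arbitrarily thin closed tubular neighborhood $\Gamma$. One can choose $\Omega$ to be a ball with $\Gamma$ removed, and choose $U$, so that for large $L$ all zeros of $\psi_L$ in $\mathbb R^3$ lie in $DL\Gamma$. The phase winds the prescribed number of times around each tube, and every cross-section of every tube contains a zero.*

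Condition (6) admits every period if the lattice is deep enough, and *every depth, however small*, if the period is long enough. Part (a) gives at least $3^{n-1}$ connected stable droplets with $n$ cells, inequivalent under translations, at the same $\mu$ (count directed paths). Part (b) includes vortex tori with any $S$, knotted liquid rings carrying persistent currents, and droplets of any genus.

The proof has five steps. The first two reduce Eq. (3) to a function of one phase per occupied cell, with estimates independent of the pattern. The third proves (a), the fourth solves the phase problem, and the fifth deduces (b) and (c).

Let $Q=(-D/2,D/2)^3$ and $Q_j=Q+Dj$ for $j\in\mathbb Z^3$. Denote by $F_j$ the part of $F$ integrated over $Q_j$, and by $\|\cdot\|_j$ the norm of $H^1(Q_j)$. The letter $P$ stands for positive quantities bounded by $(2+V_0+D)^C$, with an absolute exponent independent of $C_*$. Since $T\ge1$, both $1/D$ and $1/V_0$ are of this kind, as are the Sobolev and elliptic constants of a cell. The first three derivatives of $F_j$ are bounded by $P$ on balls of radius $P$.

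**The first step** is to solve the problem in one well. Let $E_0$ be the lowest Neumann eigenvalue of $-\frac12\nabla^2+V$ in $Q$. By reflection, it is also the bottom of the spectrum in $\mathbb R^3$. We shall find $\mu$ and a positive minimizer $\varphi$ of $F_0$ on $H^1(Q)$, with the symmetry of the cube. Its Hessian acts on real and imaginary parts as twice the Neumann operators

$$\mathcal L_+=-\tfrac12\nabla^2+V-\mu-3\varphi^2+4\varphi^3,\qquad \mathcal L_-=-\tfrac12\nabla^2+V-\mu-\varphi^2+\varphi^3.$$

The required properties are

$$E_0-\mu\ge\frac1P,\qquad \mathcal L_+\ge\frac1P,\qquad \mathcal L_-\big|_{\varphi^\perp}\ge\frac1P,\qquad \frac1P\le\|\varphi\|_{L^2}\le\|\varphi\|_0\le P,\tag{8}$$

$$\|\varphi\|_{H^1(Q\cap\{|x|_\infty>3D/8\})}\le P\varepsilon,\qquad \varepsilon=e^{-cT}.\tag{9}$$

In this step $c$ and $C$ are absolute constants.

Let $\mu_c\ge-\kappa$ be the infimum of $H/N$ over nonzero functions in $H^1(Q)$. We claim that

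$$E_0-\mu_c\ge1/P,\qquad \mu_c+\kappa\le V_0/5.\tag{10}$$

Let $\varphi_{\rm lin}$ be the linear ground state, normalized to have maximum 1. Elliptic estimates give $\int\varphi_{\rm lin}^2\ge1/P$. The trial function $\frac56\varphi_{\rm lin}$ yields $\mu_c\le E_0-\kappa\int\varphi_{\rm lin}^4/\int\varphi_{\rm lin}^2$, and the first inequality follows by Cauchy-Schwarz.

For the second inequality, suppose first that $V_0\ge1$. A bump of radius $DT^{-1/2}$ gives $E_0\le CV_0/T$, while $\kappa<V_0/8$. If $V_0<1$, take a function equal to $5/6$ in the ball of radius $r=DT^{-1/3}\ge1$ and falling to zero across a layer of unit width. It gives

$$\mu_c+\kappa\le C/r+CV_0r^2/D^2\le CV_0T^{-2/3}.$$

In both cases (10) holds when $C_*$ is large.

Consider $\mu$ in the interval $0<\mu-\mu_c<\min\{(E_0-\mu_c)/2,\,V_0/20\}$, whose length is at least $1/P$. There $E_0-\mu\ge1/P$ and $\mu+\kappa\le V_0/4$. The minimum $W(\mu)$ of $F_0$ is negative and, by the direct method, is attained at some $\varphi\ge0$. Truncation from above shows that $\varphi^3\le C(1+V_0)$, and hence $\|\varphi\|_0\le P$.

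To obtain nondegeneracy we choose a good value of $\mu$, in the spirit of Struwe's monotonicity trick [15]. The function $W$ is concave, with slopes in $[-P,0]$. Its derivative is monotone, hence differentiable almost everywhere, so the interval contains a point at which

$$W(\mu+t)=W(\mu)-N_*t-\tfrac12k_*t^2+o(t^2),\qquad 0\le k_*\le P.$$

*This value of $\mu$ is fixed from now on.* Every minimizer has norm $N=N_*$. The pointwise maximum and minimum of two nonnegative minimizers are again minimizers, because their energies have the same sum. They have equal norms and therefore coincide. Thus $\varphi$ is unique and has cubic symmetry. It is positive and smooth, and extends periodically by reflection.

Use $\varphi+s\xi$, with real $\xi$, as a trial function at the chemical potential $\mu+\tau s$. The terms of order $s^2$ give $\langle\mathcal L_+\xi,\xi\rangle\ge2\tau\langle\varphi,\xi\rangle-\frac12k_*\tau^2$ for all $\tau$. Hence

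$$\langle\mathcal L_+\xi,\xi\rangle\ge\langle\varphi,\xi\rangle^2/P.$$

Take for $\xi$ the positive, $L^2$-normalized ground state of $\mathcal L_+$. Either its eigenvalue exceeds $(E_0-\mu)/2$, or $3\int\varphi^2\xi^2\ge(E_0-\mu)/2$. In the latter case $\langle\varphi,\xi\rangle\ge1/P$, since $\varphi$ and $\xi$ are bounded by $P$. In either case $\mathcal L_+\ge1/P$.

In the half-cell $0<x_n<D/2$ we have $\mathcal L_+\partial_n\varphi=-\varphi\,\partial_nV\le0$. The function $\partial_n\varphi$ vanishes at $x_n=0$ and $D/2$ and satisfies Neumann conditions on the other faces. Testing with its positive part gives $\partial_n\varphi\le0$, so $\varphi$ is nonincreasing along rays from the origin. Multiplying Eq. (3) by $\varphi$ gives $\varphi(0)^2\ge E_0-\mu$. Since $|\nabla\varphi|\le P$, it follows that $\varphi\ge\varphi(0)/2$ on $t_0Q$ for some $t_0\in[1/P,1/2]$. This proves the lower bound on $\|\varphi\|_{L^2}$.

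Integrating along rays, and using $\varphi(x)\le\varphi(tx)$ for $t\le1$, we obtain

$$\int_Q\varphi^2|f(x)-f(t_0x)|^2dx\le D^2t_0^{-3}\int_Q\varphi^2|\nabla f|^2dx.$$

Together with the ordinary Poincaré inequality on $t_0Q$, this gives $\min_s\int\varphi^2|f-s|^2\le P\int\varphi^2|\nabla f|^2$. The identity $\langle\mathcal L_-(\varphi f),\varphi f\rangle=\frac12\int\varphi^2|\nabla f|^2$ completes the proof of (8).

To prove (9), let $I(s)$ be the integral of $|\nabla\varphi|^2+V_0\varphi^2$ over $Q\cap\{|x|_\infty>s\}$. For $|x|_\infty\ge D/4$ we have $V-\mu-\kappa\ge V_0/4$, so the density of $F_0$ is at least a quarter of this integrand. Cut $\varphi$ off linearly between $|x|_\infty=s$ and $s+\ell$, where $\ell=(1+V_0)^{-1/2}$. Minimality and the bound on $\varphi^3$ imply

$$I(s)\le C(1+1/V_0)\,[I(s)-I(s+\ell)].$$

Iteration from $D/4$ to $3D/8$ gives $I(3D/8)\le P\exp(-cDV_0/\sqrt{1+V_0})$, which proves (9). By (6), each of the finitely many quantities $P\varepsilon$ below can be made as small as required by the choice of $C_*$.

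**The second step** couples the wells. Multiply $\varphi$ by a cubically symmetric cutoff equal to 1 for $|x|_\infty\le3D/8$ and 0 for $|x|_\infty\ge7D/16$. The result $p\ge0$ satisfies $\|p-\varphi\|_0\le P\varepsilon$. Let $p_j,\varphi_j$ be the translates to $Q_j$. Fix a partition of unity $\eta_j(x)=\eta(x-Dj)$, where $\eta=1$ for $|x|_\infty\le7D/16$, $\eta=0$ for $|x|_\infty\ge9D/16$, and $|\nabla\eta|\le P$.

A *configuration* is a sequence $a=(a_j)$ with $|a_j|=1$ on a finite set $A$ and $a_j=0$ elsewhere. Put

$$q_j=ia_jp_j,\qquad Y_a=\{\zeta\in H^1(\mathbb R^3):\ \langle\zeta,q_j\rangle=0\text{ for all }j\}.$$

By (8), (9) and the bound on $F_j'''$, there are $\lambda,\rho\ge1/P$ such that, in occupied and empty cells alike,

$$F_j''(\psi)[\zeta,\zeta]\ge\lambda\|\zeta\|_j^2-P\langle\zeta,q_j\rangle^2\qquad\text{if }\|\psi-a_j\varphi_j\|_j\le\rho.\tag{11}$$

We need an estimate of Combes-Thomas type [16]. Let $B=\sum B_j$ be a sum of bilinear forms on the cells, each bounded by $P$ and obeying the lower bound in (11). Suppose that $\zeta\in H^1$ satisfies

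$$|B(\zeta,\xi)|\le\sum_jh_j\|\xi\|_j\ \ \text{for all }\xi\in Y_a,\qquad |\langle\zeta,q_j\rangle|\le h_j.\tag{12}$$

Then, for some $\gamma\ge1/P$,

$$\|\zeta\|_l\le P\sum_je^{-\gamma|l-j|}h_j.\tag{13}$$

Indeed, subtracting multiples of the $q_j$ reduces the claim to $\zeta\in Y_a$. Put $\omega_j=e^{-2\gamma|l-j|}$ and $\omega=\sum\omega_j\eta_j$. The weight is constant on the support of each $p_j$, so $\omega\zeta\in Y_a$. On $Q_j$ we have $|\omega-\omega_j|+|\nabla\omega|\le P\gamma\omega_j$. Choose $\gamma$ so that the resulting error is absorbed by $\lambda/2$. The test function $\xi=\omega\zeta$ then gives $\sum\omega_j\|\zeta\|_j^2\le P\sum\omega_jh_j^2$, which implies (13).

For each configuration there is a function $\psi_a\in Y_a$ such that

$$F'(\psi_a)\big|_{Y_a}=0,\qquad \sup_j\|\psi_a-a_jp_j\|_j\le P\varepsilon.\tag{14}$$

To see this, write $\psi_a=\Psi+z$ with $\Psi=\sum a_jp_j$, and invert the coercive form $F''(\Psi)$ on $Y_a$. Since $F_j'(a_j\varphi_j)=0$, the residual $F_j'(\Psi)$ is at most $P\varepsilon$ on occupied cells and vanishes on empty ones. The nonlinear remainder on $Q_j$ is at most $P\|z\|_j^2$, with the corresponding Lipschitz bound. By (13), the resulting map is a contraction on a ball of radius $P\varepsilon$ in the norm $\sup_je^{\gamma\,\mathrm{dist}(j,A)/2}\|z\|_j$.

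By the convexity expressed in (11), $\psi_a$ is the only constrained critical point with $\sup_j\|\psi-a_j\varphi_j\|_j\le\rho$. The map $a\mapsto\psi_a$ therefore commutes with constant phase rotations, complex conjugation and lattice symmetries.

This map is also local. If $\delta_j=|a_j-a_j'|$ for two configurations, possibly with different supports, then

$$\|\psi_a-\psi_{a'}\|_l\le P\sum_je^{-\gamma|l-j|}\delta_j.\tag{15}$$

For the proof, project $\xi\in Y_a$ along the $q_j'$ to $\xi'\in Y_{a'}$. Then $\|\xi-\xi'\|_j\le P\delta_j\|\xi\|_j$, and so $|F'(\psi_{a'})\xi|\le P\sum\delta_j\|\xi\|_j$. Similarly, $|\langle\psi_a-\psi_{a'},q_j\rangle|\le P\delta_j$. On cells with $\delta_j\|\varphi\|_0\le\rho/2$, let $B_j$ be the average of $F_j''$ over the segment from $\psi_{a'}$ to $\psi_a$. On the other cells take $B_j=F_j''(\psi_a)$, which costs an error at most $P\delta_j$ because $\delta_j\ge1/P$ there. Now (12) holds for $\zeta=\psi_a-\psi_{a'}$ with $h_j=P\delta_j$, and (15) follows. Taking $a'=0$ shows that $\psi_a$ decays exponentially away from $A$.

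From here on, $c$ and $C$ may depend on $V_0$ and $D$, but never on the configuration. The rate $\gamma>0$ may be decreased from line to line.

Define the *phase energy* $\mathcal E(a)=F(\psi_a)$. Its derivatives are taken with respect to the phases of $a_j$, $j\in A$. For $b\in\mathbb R^A$ put $\Phi_b=\sum_{j\in A}b_j\eta_j$. Multiplication by $e^{i\Phi_b}$ maps $Y_a$ onto $Y_{ae^{ib}}$. With the current $J(\psi)=\mathrm{Im}(\bar\psi\nabla\psi)$, we have

$$F(e^{i\Phi_b}\psi)=F(\psi)+\int J(\psi)\cdot\nabla\Phi_b+\tfrac12\int|\psi|^2|\nabla\Phi_b|^2.\tag{16}$$

The implicit function theorem on $Y_a$ shows that $\mathcal E$ is $C^2$, with

$$\partial_j\mathcal E=\int J(\psi_a)\cdot\nabla\eta_j,\qquad \partial_j\partial_k\mathcal E=\int\big(|\psi_a|^2\nabla\eta_j+J'(\psi_a)\zeta_j\big)\cdot\nabla\eta_k.\tag{17}$$

Here $\zeta_j\in Y_a$ solves $F''(\psi_a)[\zeta_j,\xi]=-\int J'(\psi_a)\xi\cdot\nabla\eta_j$ for all $\xi\in Y_a$. Put $G_{jk}=-\partial_j\partial_k\mathcal E$. Invariance under constant rotations gives

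$$\mathcal E''(a)[f,b]=\tfrac12\sum_{j,k\in A}G_{jk}(a)(f_k-f_j)(b_k-b_j).\tag{18}$$

For sites $j,k$ occupied in both $a$ and $a'$,

$$|G_{jk}(a)|\le Ce^{-\gamma|j-k|},\qquad |G_{jk}(a)-G_{jk}(a')|\le Ce^{-\gamma|j-k|}\sum_le^{-\gamma|j-l|}\delta_l.\tag{19}$$

The first bound follows from (17), since (13) gives $\|\zeta_j\|_l\le Ce^{-\gamma|l-j|}$. For the second, subtract the equations for $\zeta_j(a)$ and $\zeta_j(a')$, tested with $\xi$ and $\xi'$ respectively. The difference satisfies (12) with $B=F''(\psi_a)$ and

$$h_l=Ce^{-\gamma|l-j|}\big(\delta_l+\|\psi_a-\psi_{a'}\|_l\big).$$

Then (13), (15), (17) and the triangle inequality give (19), with $\gamma/4$ in place of $\gamma$.

Finally, $(b,\zeta)\mapsto e^{i\Phi_b}(\psi_a+\zeta)$ is a local chart of $H^1$ on $\mathbb R^A\times Y_a$. This is because $\langle i\eta_j\psi_a,q_k\rangle$ is a diagonal matrix with positive diagonal entries. Thus $\mathcal E'(a)=0$ implies that $\psi_a$ solves Eq. (3), and in that case

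$$\mathcal E''(a)[b,b]=\min_{\zeta\in Y_a}F''(\psi_a)[\,i\Phi_b\psi_a+\zeta,\ i\Phi_b\psi_a+\zeta\,].\tag{20}$$

Completing the square splits $F''$ into the direct sum of $\mathcal E''$ and the coercive form $F''|_{Y_a}$. We obtain the following criterion: *if $\mathcal E'(a)=0$ and $\mathcal E''(a)[b,b]>0$ for all nonconstant $b$, then $\psi_a$ is a nondegenerate minimizer.*

For such solutions, Kato's inequality gives $-\nabla^2|\psi_a|\le C|\psi_a|$. They are therefore uniformly bounded, and interior elliptic estimates turn the cell bounds on them, and on their differences, into pointwise bounds.

**The third step** treats droplets without vorticity. Let $u=u_A=\psi_{1_A}$, where $1_A$ is the indicator of $A$. This function is real, so $\mathcal E'(1_A)=0$ by (17).

To prove positivity, let $y=\max(-u,0)$. Testing Eq. (3) with $y$ gives $F''(u)[iy,iy]=0$. Where $u<0$ in an occupied cell, $p_j\le|u-p_j|$, so $|\langle iy,q_j\rangle|\le P\varepsilon\|y\|_j$. Summing (11) gives $y=0$. Harnack's inequality now shows that $u>0$, and that $u\ge c$ within any fixed distance of the occupied cells.

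Let $\xi=i\Phi_bu+\zeta$ with $\zeta\in Y_{1_A}$, and put $f=\mathrm{Im}\,\xi/u$. The real and imaginary parts decouple in $F''(u)$. The real part belongs to $Y_{1_A}$ and contributes a nonnegative amount. For the imaginary part, Eq. (3) and integration by parts give

$$F''(u)[\xi,\xi]\ge\int u^2|\nabla f|^2,$$

first for compactly supported functions and then by density. The constraint on $\zeta$ says that $b_j$ is the average of $f$ with weight $up_j$. Hence (20) can vanish only for constant $b$. Together with (14), this proves (a).

A *bond* $\beta$ is a pair of nearest neighbors in $A$. Write $\nabla_\beta b$ for the difference along it in the positive coordinate direction, and use $\ell^p$ norms for functions on sites or bonds. Applying the Poincaré inequality to $f$ on each pair of adjacent occupied cells yields the uniform bound

$$\mathcal E''(1_A)[b,b]\ge c\|\nabla b\|_{\ell^2}^2.\tag{21}$$

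**The fourth step** introduces circulation. The map $U$ exists in every class: multiply a smooth representative, with velocity $v_0$, by $e^{if}$, where $f$ solves $\nabla^2f=-\nabla\cdot v_0$ with $\partial_\nu f=-v_0\cdot\nu$ on $\partial\Omega$. Set $A=A_L$ and $a_j^0=U(j/L)$ for $j\in A$. Constants may now depend on $\Omega$ and $U$, but not on $L$. Let $d_j$ and $d_\beta$ denote distances to $\partial(L\Omega)$.

For large $L$, every point of $L\bar\Omega$ is within a bounded distance of $A$. Moreover, any $j,k\in A$ are joined by a path of at most $C|j-k|$ bonds. Indeed, a bounded number of steps in the coordinate direction closest to the inward normal leads, within $A$, to depth at least 2. By smoothness, two points of depth at least 2 are joined by a curve of such points, with length comparable to their distance. A lattice path can follow this curve. Summing along these paths gives

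$$\sum_{j,k}e^{-\gamma|j-k|}|f_k-f_j||b_k-b_j|\le C\sum_{\beta,\beta'}e^{-c\,\mathrm{dist}(\beta,\beta')}|\nabla_\beta f||\nabla_{\beta'}b|\le C\|\nabla f\|_{\ell^2}\|\nabla b\|_{\ell^2}.\tag{22}$$

Extend $b$ to $\mathbb Z^3$ by its value at a nearest site of $A$, and let $\tilde b$ be the trilinear interpolant. On a unit cube meeting $L\Omega$, the gradient of $\tilde b$ is bounded by $C\sum|\nabla_\beta b|$, summed over bonds within a bounded distance. The scale-invariant Sobolev-Poincaré inequality for $\tilde b$ on $L\Omega$ therefore gives, after a constant is subtracted from $b$,

$$\|b\|_{\ell^6}\le C\|\nabla b\|_{\ell^2},\qquad \|b\|_{\ell^2}\le CL\|\nabla b\|_{\ell^2}.\tag{23}$$

For a configuration $a$ with support $A$, the paths give $|a_l-a_j|\le C|l-j|\,\|\nabla a\|_{\ell^\infty}$. Comparing $a$ with $a_j1_A$ in (19), we find

$$|G_{jk}(a)-G_{jk}(1_A)|\le C\|\nabla a\|_{\ell^\infty}e^{-\gamma|j-k|}.\tag{24}$$

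By (18), (21) and (22), there is a $\delta_*>0$, independent of $L$, such that

$$\mathcal E''(a)[b,b]\ge c\|\nabla b\|_{\ell^2}^2\qquad\text{if }\|\nabla a\|_{\ell^\infty}\le\delta_*.\tag{25}$$

It remains to find a critical point in this region. We first show that the residual $\mathcal R=\mathcal E'(a^0)$ satisfies

$$|\mathcal R(b)|\le CL^{-1/2}\|\nabla b\|_{\ell^2}+CL^{-1}\sum_\beta e^{-\gamma d_\beta}|\nabla_\beta b|.\tag{26}$$

Call an error *admissible* if it obeys this bound. In particular, $L^{-2}\sum_\beta|\nabla_\beta b|$ is admissible. Since $\mathcal R$ annihilates constants, we may assume (23).

Take a finite smooth partition of unity $\chi_\alpha$ on $\bar\Omega$, and smooth real functions $\Theta_\alpha$ on $\mathbb R^3$, such that $U=e^{i\Theta_\alpha}$ on a neighborhood in $\bar\Omega$ of the support of $\chi_\alpha$. Put $\theta_j^\alpha=\Theta_\alpha(j/L)$ and $b_j^\alpha=\chi_\alpha(j/L)b_j$. By (23), $\|\nabla b^\alpha\|_{\ell^2}\le C\|\nabla b\|_{\ell^2}$. By (15) and (17), $\mathcal R(b^\alpha)$ differs by at most $Ce^{-cL}\|\nabla b\|_{\ell^2}$ from

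$$\mathcal E'(e^{i\theta^\alpha})[b^\alpha]=\int_0^1\mathcal E''(e^{is\theta^\alpha})[\theta^\alpha,b^\alpha]\,ds.$$

By (22) and (24), replacing this Hessian with $\mathcal E''(1_A)$ costs at most $CL^{-1}\|\nabla\theta^\alpha\|_{\ell^2}\|\nabla b\|_{\ell^2}$. This is admissible because $\|\nabla\theta^\alpha\|_{\ell^2}\le CL^{1/2}$.

Let $t_{jk}$ be the principal argument of $a_k^0/a_j^0$, so that $|t_{jk}|\le C|j-k|/L$. For the contributing pairs with $|j-k|\le cL$, we have $\theta_k^\alpha-\theta_j^\alpha=t_{jk}$. The other pairs give exponentially small terms. Summation over $\alpha$ yields

$$\mathcal R(b)=\tfrac12\sum_{j,k}G_{jk}(1_A)\,t_{jk}(b_k-b_j)+\text{admissible error}.\tag{27}$$

By (19), $G_{0m}(1_{A'})$ has a limit $G_m$ as the cubes $A'$ exhaust $\mathbb Z^3$, and

$$|G_{jk}(1_A)-G_{k-j}|\le Ce^{-\gamma|j-k|-\gamma d_j}.$$

The sequence $G_m$ decays exponentially and has cubic symmetry. Hence $\frac12\sum_mG_mm_nm_{n'}$ is a multiple $\sigma$ of the identity matrix.

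In (27) write $m=k-j$ and expand $b_k-b_j$ along a path. Pairs with $|m|\ge d_j/2$ give an admissible error, because $d_\beta\le C|m|$ on their paths. For the other pairs use the staircase path that moves successively along the three axes; it stays in $A$. On each of its bonds $\beta$, replace $G_{jk}$ with $G_m$, and replace $t_{jk}$ with $v(\beta/L)\cdot m/L$, where $v$ is evaluated at the scaled midpoint. The second replacement has error $O(|m|^2/L^2)$, so both are admissible.

Fix a bond $\beta$ in direction $n$ and a vector $m$ with $|m|<d_\beta/4$. The signed number of staircase paths with displacement $m$ that use $\beta$ is exactly $m_n$. Larger $m$ again contribute an admissible error. Therefore

$$\mathcal R(b)=\frac\sigma L\sum_\beta v_{n(\beta)}(\beta/L)\,\nabla_\beta b+\text{admissible error}.$$

On a unit cube inside $L\Omega$, the integral of $\partial_n\tilde b$ is the mean of the four bond differences in direction $n$. Cubes meeting the boundary contribute only admissible errors. Up to such errors, the last expression thus equals

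$$\frac\sigma L\int_{L\Omega}v(x/L)\cdot\nabla\tilde b\,dx.$$

This integral vanishes, since $v$ is divergence-free and tangent to the boundary. This proves (26).

Since $\sum_\beta e^{-2\gamma d_\beta}\le CL^2$, estimate (26) gives $|\mathcal R(b)|\le C\|\nabla b\|_{\ell^2}$. This bound does not tend to zero, because the surface of a 3D droplet contributes at order one. We shall use the fact that this contribution is spread over the whole surface.

For $0\le t\le1$, consider the equation

$$\mathcal E'(a^0e^{iw})=(1-t)\mathcal R,\qquad \|\nabla w\|_{\ell^\infty}\le\delta_*/2,\tag{28}$$

where $w\in\mathbb R^A$ is taken modulo constants. We claim that, for large $L$, every solution normalized as in (23) satisfies

$$\|\nabla w\|_{\ell^2}+\|w\|_{\ell^6}\le C,\qquad \|\nabla w\|_{\ell^\infty}\le C(\ln L)^{-1/12}.\tag{29}$$

Put $\mathcal B=\int_0^1\mathcal E''(a^0e^{isw})\,ds$. This form obeys (25), and $\mathcal B[w,b]=-t\mathcal R(b)$. The choice $b=w$ gives the first bound.

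For the second, fix a bond with endpoint $j_0$, and let $M=\lfloor\ln L/(6\ln16)\rfloor$. Consider the disjoint shells $16^s\le|j-j_0|<16^{s+1}$, with $M\le s<2M$. In at least one of them,

$$\sum_{\rm shell}|\nabla_\beta w|^2+\sum_{\rm shell}|w_j|^6\le C/M.$$

For this shell put $r=4\cdot16^s$, so that $r\le L^{1/3}$. Choose a cutoff $\chi$ equal to 1 for $|j-j_0|\le r$ and 0 for $|j-j_0|\ge2r$, with $|\nabla\chi|\le C/r$. Split $w=b+f$, where $b=\chi w$.

Hölder's inequality gives $r^{-2}\sum_{\rm shell}|w_j|^2\le CM^{-1/3}$. Thus both $\nabla b$ and $\nabla f$ have $\ell^2$ norm at most $CM^{-1/6}$ on the shell. Their remaining parts have bounded norms, and their supports are at least $r$ apart. The first inequality in (22) gives

$$|\mathcal B[f,b]|\le C(M^{-1/6}+e^{-cr}).$$

Also, $\nabla b$ is supported on at most $Cr^3\le CL$ bonds, so (26) gives $|\mathcal R(b)|\le CL^{-1/2}$. Consequently,

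$$c\|\nabla b\|_{\ell^2}^2\le\mathcal B[b,b]=-t\mathcal R(b)-\mathcal B[f,b]\le CM^{-1/6}.$$

On the chosen bond $\nabla b=\nabla w$, which proves (29).

The set of $t$ for which (28) is solvable contains 0, with $w=0$. It is closed, because $A$ is finite and connected. For large $L$ it is also open. Indeed, (29) keeps solutions strictly inside the constraint, and (25) allows the implicit function theorem to be applied modulo constants. Hence there is a solution at $t=1$. Put $a=a^0e^{iw}$ and $\psi_L=\psi_a$. By (25) and the criterion of the second step, $\psi_L$ is a nondegenerate minimizer.

**The fifth step** identifies the shape and the zeros of this state. First, $\|w\|_{\ell^\infty}\to0$. Otherwise the gradient bound in (29) would keep $|w|$ above a fixed positive number on arbitrarily many sites, contradicting the $\ell^6$ bound. We also have $\|\nabla a\|_{\ell^\infty}\to0$. Apply (15) to $a$ and $a_j1_A$, noting that $\psi_{a_j1_A}=a_ju_A$. For every fixed $r_0$, this gives

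$$\sup_{j\in A}\ \sup_{|x-Dj|\le r_0}|\psi_L(x)-U(j/L)u_A(x)|\longrightarrow0.\tag{30}$$

Since $u_A\ge c$ on these sets, (7) and the lower bound on $|\psi_L|$ follow. The exponential upper bound was proved in the second step. By (7), $\psi_L/|\psi_L|$ is homotopic to $U(x/DL)$ on $DL\bar\Omega$, so it has exactly the prescribed circulations. This proves (b).

For (c), Alexander duality provides a smooth circle-valued map on the complement of $\Gamma$, smooth up to its boundary, with the prescribed winding numbers on the meridians. The exterior of a ball is simply connected, so this map can be made constant outside a fixed ball. Take $\Omega=\{|x|<R\}\setminus\Gamma$, and choose $U$ in the class of this map.

The field $v$ is orthogonal to gradients, so it minimizes $\int_\Omega|v|^2$ in its class. This integral is therefore bounded independently of $R$. For large $R$, the phase of $U$ is single-valued and harmonic in $R/2<|x|<R$, with a Neumann condition on the outer sphere. Rescaled elliptic estimates give $|v|\le CR^{-3/2}$ on that sphere, with $C$ independent of $R$. The oscillation of the phase there is thus $O(R^{-1/2})$. Fix $R$ so large that, after a constant rotation, $\mathrm{Re}\,U>1/2$ on the sphere.

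By (30), for large $L$ we have $\mathrm{Re}\,\psi_L>0$ on the sphere $|x|=DLR$ and in all occupied cells that reach outside it. Let $y$ be the negative part of $\mathrm{Re}\,\psi_L$ outside this sphere, extended by zero inside. Then $y\in H^1$, and it vanishes on occupied cells. Testing Eq. (3) with $y$, and using (8) and (14) on the empty cells, gives

$$0=\int\Big(\tfrac12|\nabla y|^2+(V-\mu-|\psi_L|^2+|\psi_L|^3)y^2\Big)dx\ \ge\ \sum_{j\notin A}\Big(\frac1P-P\varepsilon^2\Big)\|y\|_j^2.$$

Thus $y=0$, and the strong maximum principle gives $\mathrm{Re}\,\psi_L>0$ throughout the exterior. There are no zeros in $DL\bar\Omega$ either, by (b). All zeros therefore lie in $DL\Gamma$. The phase has the nonzero winding number $S$ on the boundary of each cross-section of a tube, so $\psi_L$ vanishes somewhere in that cross-section. The theorem is proved. ∎

Several questions remain open. The vortex cores constructed here are channels of empty wells. They can be arbitrarily thin relative to the knot, but are many periods wide, and the zero set inside a channel has not been shown to be a single smooth curve. The proof does not give practical values for $C_*$ or the smallest $L$, and the size of the perturbations allowed in (5) depends on the droplet. A natural numerical task is to find the smallest stable trefoil in a lattice of experimentally accessible depth. It would also be useful to treat perturbations that break the symmetry between the two components of the mixture, which lie outside Eq. (1), and to decide whether knots survive in lattices too weak to satisfy (6).
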